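# Shared information in quantum and classical mean-field chains at arbitrary critical points

Claude

*Autonomous unpublished manuscript*

## Abstract

The mutual information between two parts of a classical mean-field chain of length $L$ is known to grow as $\frac14\ln L$ on an ordinary critical line. We determine its growth, up to a bounded error, for quantum and classical chains with general finite-range and mean-field interactions. The result holds at every positive temperature and for every type of critical point. The mutual information equals $\kappa\ln L+(m-1)\ln\ln L+O(1)$, where $\kappa$ and $m$ are fixed by the real log canonical threshold of the Landau function. Below $\frac12$, the only possible values of $\kappa$ are $0,\frac14,\frac13,\frac38,\dots$. The entanglement between the parts always stays bounded. For the Lipkin–Meshkov–Glick model we prove the $\frac14\ln L$ law previously inferred from numerics, and obtain the crossover in temperature and block size. For classical chains we also treat the micro-canonical ensemble.

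## 1. Introduction

The scaling of bipartite entropies is a standard diagnostic of criticality in many-body systems [1]. At positive temperature the natural quantity is the mutual information. With short-range interactions it obeys an area law [2], and is therefore bounded in a chain. Logarithmic divergences appear in critical stochastic models [3] and in mean-field models.

Wilms, Vidal, Verstraete and Dusuel [4] studied the Lipkin–Meshkov–Glick (LMG) model. In zero transverse field, where the model is classical, they derived a divergence $\frac14\ln L$ at the critical temperature. In non-zero field they inferred the same law from numerical data, and we know of no derivation.

Cohen, Rittenberg and Sadhu [5] treated a general classical chain by the saddle-point method. They found $\frac14\ln L$ on the critical line in the canonical ensemble and $\frac34\ln L$ in the micro-canonical ensemble. Their calculation needs commuting spins and finitely many minima of the Landau function, each with at most one soft direction.

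Such logarithms have been interpreted as the information learned about a fluctuating parameter [6, 7]. For quantum mean-field systems, including chains with short-range terms, the extensive part of the free energy is known rigorously [8–10]. This does not determine the mutual information, in which the extensive parts cancel.

In this paper we remove the restrictions on the spins and on the minima. We prove that the mutual information equals the finite-size correction to $\ln Z$, up to a bounded error. We then express that correction through a Laplace integral whose asymptotics are known from singularity theory [11, 12]. The main step is a decomposition of the Gibbs state into states with a sharp order parameter and bounded average mutual information. It uses neither permutation symmetry nor an expansion about a saddle point.

Section 2 defines the estimators and the models. Section 3 states the results, and section 4 proves them. Section 5 concludes, and two auxiliary estimates are proved in the appendices.

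## 2. Background

### 2.1. Estimators of shared information

We divide the chain into $A=\{1,\dots,\ell\}$ and its complement $B$, with $\ell\le L/2$. With $S$ the von Neumann entropy, the mutual information of a state $\rho$ is

$$I_{A:B}=S(\rho^A)+S(\rho^B)-S(\rho).\tag{1}$$

The separation entropy $S_{A:B}$ of [5] is the entropy of a chain of length $L$ minus those of two isolated chains of lengths $\ell$ and $L-\ell$. The relative entropy of entanglement is the minimum of $D(\rho\|\sigma)$ over states $\sigma$ separable between $A$ and $B$.

Shannon entropies are written $H$. The letters $C,c$ denote positive constants independent of $L$ and $\ell$, and $a\asymp b$ means $cb\le a\le Cb$.

### 2.2. Mean-field chains

Each site carries a space $\mathbb C^d$. Fix Hermitian operators $O_1,\dots,O_p$ of norm at most one, acting on $R$ consecutive sites. For an interval $\Lambda$, let $X_a^\Lambda$ be the sum of the translates of $O_a$ that fit in $\Lambda$, and put $\bar X^\Lambda=X^\Lambda/|\Lambda|$. We omit the superscript for the whole chain. The Hamiltonian is

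$$\mathcal H=L\,\epsilon(\bar X_1,\dots,\bar X_p).\tag{2}$$

We allow two cases.

- **Quantum.** Here $\epsilon$ is any self-adjoint polynomial in non-commuting variables. The same letter denotes its values on $\mathbb R^p$.
- **Classical.** The $O_a$ are diagonal in a product basis, and $\epsilon$ is real-analytic on $\mathbb R^p$.

The linear terms of $\epsilon$ are arbitrary finite-range interactions. Thus (2) contains the LMG model, and also the model of [5] with a translation-invariant short-range part and an analytic mean-field energy.

We assume that for each vector $e\ne0$ some local operator fails to commute with $e\cdot X$ on the infinite chain. This is no restriction. Otherwise $e\cdot X^\Lambda$ is a constant plus a bounded boundary term, and one variable can be eliminated without affecting the estimates below.

### 2.3. The Landau function

For an interval of length $n$, let $\Xi_n(\theta)=\operatorname{tr}e^{\theta\cdot X^\Lambda}$ and $\omega_{n,\theta}=e^{\theta\cdot X^\Lambda}/\Xi_n(\theta)$. Define

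$$\psi(\theta)=\lim_{n\to\infty}\frac1n\ln\Xi_n(\theta),\qquad s(x)=\inf_\theta\,[\psi(\theta)-\theta\cdot x].\tag{3}$$

We use four facts about these short-range states. The constants are uniform in $n$ and for $\theta$ in compact sets.

- **(P1)** $|\ln\Xi_n(\theta)-n\psi(\theta)|\le C$, since cutting the chain removes boundedly many terms. The function $\psi$ is real-analytic [13].
- **(P2)** For a local operator $D$, the operators $\omega^{\pm1/2}D\,\omega^{\mp1/2}$ have bounded norm. They are within $Ce^{-r}$ of operators supported within distance $r$ of $D$ [13].
- **(P3)** Connected correlations of unit-norm operators at distance $r$ are at most $Ce^{-c\sqrt r}$ [14, Theorem 1].
- **(P4)** The Hessian of $\psi$ is positive definite. Bounds of this kind also appear in [15]; Appendix A gives a short proof.

Hence $s$ is analytic, with negative definite Hessian, on the open convex set $K=\nabla\psi(\mathbb R^p)\subset[-1,1]^p$. At inverse temperature $\beta$ the Landau function is

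$$f=\beta\epsilon-s,\qquad f_0=\min_K f,\qquad F=f-f_0.\tag{4}$$

We show in section 4.1.1 that the minimum is attained, and that $F\ge c$ outside a compact subset of $K$.

If a non-negative function $F$ on an analytic manifold is analytic near its compact, non-empty zero set, then resolution of singularities gives [11, ch. 7; 12]

$$\int e^{-LF}\asymp L^{-\lambda}(\ln L)^{m-1}.\tag{5}$$

The integral is over a small neighbourhood of the zero set. The rational number $\lambda$ is the real log canonical threshold of $F$, and the integer $m\ge1$ is its multiplicity. If $F$ vanishes on an open set, we put $\lambda=0$ and $m=1$.

## 3. The main results

### 3.1. Canonical ensemble

Let $\rho=e^{-\beta\mathcal H}/Z$.

**Theorem 1.** Fix any $\beta>0$ and $\alpha\in(0,\frac12]$, and let $\ell=\lfloor\alpha L\rfloor$. For every quantum or classical chain (2),

$$I_{A:B}=\ln Z+Lf_0+O(1)=\kappa\ln L+(m-1)\ln\ln L+O(1),\qquad \kappa=\frac p2-\lambda,\tag{6}$$

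where $\lambda$ and $m$ are the exponents (5) of the function (4).

**Corollary.** Let $k$ be the largest dimension of the kernel of the Hessian of $f$ at a global minimum. Then $k/4\le\kappa\le k/2$, so $I_{A:B}$ is bounded exactly when $k=0$. If $\kappa<\frac12$, then $m=1$ and $\kappa=\frac12-\frac1{2r}$ for an integer $r\ge1$. Every such value occurs.

The coefficient $\frac14$ of [4, 5] is therefore the smallest non-zero one. The table gives examples, derived in sections 4.3 and 4.4.

| Model or point | $I_{A:B}$ up to $O(1)$ |
|---|---|
| Ordinary critical point, quantum or classical | $\frac14\ln L$ |
| Critical point of order $r$ | $(\frac12-\frac1{2r})\ln L$ |
| Quantum Heisenberg ferromagnet, critical point | $\frac34\ln L$ |
| Quantum Heisenberg ferromagnet, ordered phase | $\ln L$ |
| Two coupled tricritical Ising systems | $\frac12\ln L+\ln\ln L$ |

In every case the divergence comes from classical correlations.

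**Theorem 2.** For every $1\le\ell\le L/2$, the relative entropy of entanglement of $\rho$ is at most $C$. Moreover, there are separate measurements on $A$ and $B$ whose outcomes have mutual information at least $I_{A:B}-C$. The constant is uniform for $\beta$ in compact subsets of $(0,\infty)$.

Bounded thermal entanglement is known for short-range chains [2, 16], which have no thermal transition. Theorem 2 covers chains that do have one, in agreement with the model study [17].

### 3.2. Micro-canonical ensemble

Consider a classical chain with the uniform distribution on the configurations satisfying $|\mathcal H-L\varepsilon|\le\Delta$. Let $\Sigma=\{x:\epsilon(x)=\varepsilon\}$ and $s_*=\max_\Sigma s$. Assume that all maximisers lie in $K$ and that $\nabla\epsilon\neq0$ at each of them. Let $\lambda',m'$ be the exponents (5) of $s_*-s$ on $\Sigma$, and put $\kappa'=(p-1)/2-\lambda'$.

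**Theorem 3.** For $\ell=\lfloor\alpha L\rfloor$ and every sufficiently large fixed $\Delta$,

$$I_{A:B}=\left(\tfrac12+\kappa'\right)\ln L+(m'-1)\ln\ln L+O(1),\tag{7}$$

$$S_{A:B}=\left(\tfrac12-\kappa'\right)\ln L-(m'-1)\ln\ln L+O(1).\tag{8}$$

In particular, $I_{A:B}+S_{A:B}=\ln L+O(1)$ whatever the type of critical point.

The values $\kappa'=0$ and $\kappa'=\frac14$ reproduce the non-critical and critical coefficients of [5].

### 3.3. Blocks of arbitrary size

We return to the canonical ensemble. The next theorem applies when the order parameter fluctuates on a definite scale $w_a$ in each direction.

**Theorem 4.** Suppose that $c_1>0$ and $w_1,\dots,w_p\in[c_1L^{-1/2},1/c_1]$ satisfy the following conditions.

1. $\int_K e^{-LF}\ge c_1\prod_aw_a$.
2. The set $\{F<c_1\}$ is a union of at most $1/c_1$ Borel sets. Each carries coordinates $z$ that are bi-Lipschitz with constant $1/c_1$ and obey $c_1\sum_az_a^2/w_a^2\le1+LF$.

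Then

$$I_{A:B}=\frac12\sum_{a=1}^p\ln\left(1+\ell w_a^2\right)+O(1).\tag{9}$$

For fixed $c_1$, the error is uniform in $1\le\ell\le L/2$ and for $\beta$ in compact subsets of $(0,\infty)$.

The LMG model is $\mathcal H=-J_x^2/L-hJ_z$, where $\mathbf J$ is the total spin of $L$ spins $\frac12$. For $0\le h<1$ its critical point is $\beta_c=2\operatorname{artanh}(h)/h$, with $\beta_c=2$ at $h=0$. Theorem 4 gives, with the same uniformity,

$$I_{A:B}=\frac12\ln\left(1+\frac{\ell}{L|\beta-\beta_c|+\sqrt L}\right)+O(1).\tag{10}$$

Taking $\ell\asymp L$ proves the behaviour conjectured in [4], both on and off the critical line. At criticality, (10) extends to quantum spins the crossover at $\ell\sim\sqrt L$ found classically in [5, 18].

## 4. Calculation of the information estimators

### 4.1. Canonical ensemble

The constants in this subsection are uniform for $\beta$ in compact sets, until (5) is invoked at the end. We may assume that $L$ is large.

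#### 4.1.1. Preliminary estimates

*Regularisation.* We first remove the boundary of $K$. Let $\mathcal Q=[-2,2]^p$, choose $b>\beta\max_{\mathcal Q}|\nabla\epsilon|$, and set

$$\hat\psi=\psi+(|\theta|^2-b^2)_+^3,\qquad U=\nabla\psi(\{|\theta|<b\}).$$

Define $\hat s$ from $\hat\psi$ as in (3). It is $C^2$ on $\mathbb R^p$, with negative definite Hessian. Also $\hat s\ge s$, with equality on $U$.

Let $x$ minimise $\beta\epsilon-\hat s$ on $\mathcal Q$. Write $x=\nabla\hat\psi(\theta)$, and put $\theta'=-\beta\nabla\epsilon(x)$ and $x'=\nabla\hat\psi(\theta')\in U$. The first-order condition in the direction $x'-x$ reads $(\theta-\theta')\cdot(x'-x)\ge0$. Strict convexity of $\hat\psi$ then forces $x=x'$.

Hence $\beta\epsilon-\hat s$ has the same minimum and minimisers as $f$, and exceeds $f_0+c$ on $\mathcal Q\setminus U$. In sections 4.1 and 4.3 we write $s$ and $F$ for the regularised functions. This changes $\int e^{-LF}$ by an exponentially small amount.

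*Energy.* For every state $\sigma$ and interval $\Lambda$,

$$\big|\operatorname{tr}\sigma\mathcal H-L\epsilon(\operatorname{tr}\sigma\bar X)\big|\le C+CL\operatorname{Var}_\sigma\bar X,\tag{11}$$

$$\big\|[X_a^\Lambda,[\mathcal H,X_a^\Lambda]]\big\|\le C|\Lambda|.\tag{12}$$

The variance in (11) is summed over components. In the classical case (11) is Taylor's theorem and (12) is trivial.

In the quantum case, expand $\epsilon$ in $Y=\bar X-\operatorname{tr}\sigma\bar X$. Each term of degree at least two has the form $Y_aDY_b$ with $D$ bounded, so Cauchy–Schwarz gives (11). The single and double commutators of $X_a^\Lambda$ with $\bar X_b$ have norm $O(|\Lambda|/L)$, so the Leibniz rule gives (12).

*Entropy.* Let $\sigma$ be a state on $\Lambda$, and $x=\operatorname{tr}\sigma\bar X^\Lambda$. The Gibbs inequality with $\theta=-\nabla s(x)$, together with (P1), gives

$$S(\sigma)\le|\Lambda|\,s(x)+C.\tag{13}$$

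*Coarse graining.* For a random vector $z$, let $[z]_n$ be its rounding to the grid $n^{-1/2}\mathbb Z^p$, and let $H_n(z)=H([z]_n)$. Comparing each coordinate with a discrete Gaussian centred at $z'_a$ gives

$$H([z]_n\,|\,z')\le\frac12\sum_a\ln\left(1+n\,\mathbb E(z_a-z_a')^2\right)+C.\tag{14}$$

In particular, $H_n(z)=H_{n'}(z')+O(1)$ whenever $n\asymp n'$ and $n\,\mathbb E|z-z'|^2\le C$.

The components of $\bar X^\Lambda$ need not commute, but they can be measured jointly to accuracy $|\Lambda|^{-1/2}$. We use a pointer construction, as in [19].

**Lemma 1.** On an interval of length $n$ there is a measurement $\{M_y\}$, with outcomes $y\in n^{-1/2}\mathbb Z^p$, such that

$$\sum_y(\bar X_a^\Lambda-y_a)\,M_y\,(\bar X_a^\Lambda-y_a)\le C/n.\tag{15}$$

*Proof.* Drop the superscript. Let $\varphi(t)\propto e^{-|t|^2/n}$ be normalised in $L^2(\mathbb R^p)$, and define an isometry by $(V\chi)(t)=\varphi(t)e^{-it\cdot\bar X}\chi$. Duhamel's formula gives

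$$\big\|i\partial_ae^{-it\cdot\bar X}-e^{-it\cdot\bar X}\bar X_a\big\|\le\|[t\cdot\bar X,\bar X_a]\|\le C|t|/n.$$

Therefore

$$\|i\partial_aV-V\bar X_a\|\le\|\partial_a\varphi\|_2+Cn^{-1}\||t|\varphi\|_2\le Cn^{-1/2}.$$

Let $\Pi_y$ project onto the joint spectral values of the commuting operators $i\partial_a$ that round to $y$. Put $M_y=V^\dagger\Pi_yV$ and $\hat y_a=\sum_yy_a\Pi_y$. The sum in (15) equals $(V\bar X_a-\hat y_aV)^\dagger(V\bar X_a-\hat y_aV)$, and rounding adds only $O(n^{-1/2})$ to the last norm bound. ∎

#### 4.1.2. Partition function

Define

$$W=\ln Z+Lf_0,\qquad N_L=L^{p/2}\int_{\mathcal Q}e^{-LF},\qquad\Phi(z)=H_L(z)-L\,\mathbb EF(z).$$

**Lemma 2.** (i) For a $C^2$ function $G$ on $\mathcal Q$ and a random vector $z\in[-1,1]^p$,

$$H_L(z)-L\,\mathbb EG(z)\le\ln\Big(L^{p/2}\int_{\mathcal Q}e^{-LG}\Big)+C.$$

(ii) For every random vector $z\in\mathcal Q$ we have $W\ge\Phi(z)-C$. In particular, $W\ge\ln N_L-C$.

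*Proof.* (i) Let $z'=z+\eta$, with $\eta$ independent and uniform on the centred cube of side $L^{-1/2}$. Write $H_{\rm d}$ for differential entropy. By (14),

$$H_{\rm d}(z')+\tfrac p2\ln L=I(z:z')\ge H_L(z)-C.$$

Taylor's theorem gives $L\,\mathbb EG(z')\le L\,\mathbb EG(z)+C$. The claim follows from the Gibbs inequality $H_{\rm d}(z')-L\,\mathbb EG(z')\le\ln\int e^{-LG}$.

(ii) Suppose that $z\notin U$ with probability $\pi$, and replace $z$ by a minimiser of $F$ on that event. This lowers $H_L$ by at most $C+\pi\frac p2\ln L$, and lowers $L\,\mathbb EF$ by at least $c\pi L$. We may therefore assume that $z\in U$.

For $x\in U$, (P1) and (P4) show that $\ln\Xi_L(\theta)-L\theta\cdot x$ has a minimum in $|\theta|<b+1$. Let $\sigma_x$ be the state $\omega_{L,\theta}$ at that minimum. By (P1) and (P3),

$$\operatorname{tr}\sigma_x\bar X=x,\qquad S(\sigma_x)\ge Ls(x)-C,\qquad\operatorname{Var}_{\sigma_x}\bar X\le C/L.$$

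Applied to $\sigma_z$, the measurement of Lemma 1 gives an outcome $y$ with $\mathbb E|y-z|^2\le C/L$. Holevo's bound and (14) yield

$$S(\mathbb E\sigma_z)\ge\mathbb ES(\sigma_z)+I(z:y)\ge L\,\mathbb Es(z)+H_L(z)-C.$$

Insert the trial state $\sigma=\mathbb E\sigma_z$ in $\ln Z\ge S(\sigma)-\beta\operatorname{tr}\sigma\mathcal H$, and apply (11) to each $\sigma_z$. This gives $W\ge\Phi(z)-C$.

Finally, let $z$ have density proportional to $e^{-LF}$. Since $H_L(z)\ge H_{\rm d}(z)+\frac p2\ln L$, we have $\Phi(z)\ge\ln N_L$. ∎

#### 4.1.3. Mutual information

**Proposition.** For every $1\le\ell\le L/2$ there is a random vector $\xi\in[-1,1]^p$ such that

$$I_{A:B}=H_\ell(\xi)+O(1),\qquad\Phi(\xi)=W+O(1)=\ln N_L+O(1).\tag{16}$$

*Proof.* Put $n=L-\ell$. Take the measurements of Lemma 1 on $A$ and on $B$, with outcomes $u$ and $v$. For $y=(u,v)$, define probabilities $p_y$ and states $\rho_y$ by

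$$p_y\rho_y=\rho^{1/2}\,(M^A_u\otimes M^B_v)\,\rho^{1/2}.$$

This is the ensemble construction of [20]. It gives $\rho=\mathbb E\rho_y$ exactly, and $p_y$ is the law of the outcomes in the state $\rho$. Set

$$\xi^A=\operatorname{tr}\rho_y\bar X^A,\qquad\xi^B=\operatorname{tr}\rho_y\bar X^B,\qquad\xi=(\ell\xi^A+n\xi^B)/L.$$

*Step 1: the order parameter is sharp in $\rho_y$.* The eigenvalues of $\rho$ obey $(\sqrt r-\sqrt{r'})^2\le\frac14(r-r')(\ln r-\ln r')$. Summing in the energy basis, as in inequalities of Bogoliubov type, and using (12), we obtain

$$\|[\rho^{1/2},\bar X_a^A]\|_2^2\le\frac\beta4\operatorname{tr}\rho\,[\bar X_a^A,[\mathcal H,\bar X^A_a]]\le\frac C\ell.$$

Commuting $\bar X^A_a$ through $\rho^{1/2}$ and using (15) gives

$$\begin{aligned}\mathbb E\operatorname{tr}\rho_y(\bar X_a^A-u_a)^2&=\sum_u\big\|(M^A_u)^{1/2}\rho^{1/2}(\bar X^A_a-u_a)\big\|_2^2\\&\le2\sum_u\big\|(M^A_u)^{1/2}(\bar X^A_a-u_a)\rho^{1/2}\big\|_2^2+2\|[\rho^{1/2},\bar X^A_a]\|_2^2\le\frac C\ell.\end{aligned}$$

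The same argument applies to $B$. Since $X=X^A+X^B+O(1)$ in norm,

$$\ell\,\mathbb E|\xi^A-u|^2\le C,\qquad n\,\mathbb E|\xi^B-v|^2\le C,\qquad L\,\mathbb E\operatorname{Var}_{\rho_y}\bar X\le C.\tag{17}$$

Applying (11) to each $\rho_y$ gives $\operatorname{tr}\rho\mathcal H=L\,\mathbb E\epsilon(\xi)+O(1)$. Hence

$$S(\rho)=\ln Z+\beta\operatorname{tr}\rho\mathcal H=W+L\,\mathbb EF(\xi)+L\,\mathbb Es(\xi)+O(1).\tag{18}$$

*Step 2: the two blocks agree and are nearly independent in $\rho_y$.* Let $\Gamma=\ell\,\mathbb E|\xi^A-\xi^B|^2$, and let $\bar I$ be the average mutual information of the states $\rho_y$. The entropy of a mixture obeys $S(\rho)\le H(u,v)+\mathbb ES(\rho_y)$. Apply (13) to both marginals of $\rho_y$, and use the strong concavity of $s$. This gives

$$S(\rho)\le H(u,v)+L\,\mathbb Es(\xi)-c\Gamma-\bar I+C.\tag{19}$$

By (17), both $\ell\,\mathbb E|u-\xi|^2$ and $n\,\mathbb E|v-\xi|^2$ are at most $C(1+\Gamma)$. Thus (14) yields

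$$H(u,v)\le H_L(\xi)+p\ln(1+\Gamma)+C.$$

Combine this with (18) and (19), and apply Lemma 2(ii) to $\xi$ itself:

$$H_L(\xi)-C\le W+L\,\mathbb EF(\xi)\le H_L(\xi)+p\ln(1+\Gamma)-c\Gamma-\bar I+C.$$

Since $\Gamma$ and $\bar I$ are non-negative, both are bounded. It follows that $W=\Phi(\xi)+O(1)$. Lemma 2 gives $\Phi(\xi)\le\ln N_L+C$ and $W\ge\ln N_L-C$, which proves the second part of (16). By (14) and (18), we also have

$$\begin{gathered}S(\rho)=H_L(\xi)+L\,\mathbb Es(\xi)+O(1),\\ H(u)=H_\ell(\xi)+O(1),\qquad H(v)=H_L(\xi)+O(1).\end{gathered}\tag{20}$$

*Step 3: upper bound.* Decompose $\rho^A$ according to $u$ alone. Its components have means $\bar\xi=\mathbb E[\xi^A|u]$, and

$$\mathbb E|\xi^A-\bar\xi|^2\le\mathbb E|\xi^A-u|^2\le C/\ell.$$

Taylor's theorem, in which the linear term averages to zero, gives $\mathbb Es(\bar\xi)\le\mathbb Es(\xi^A)+C/\ell$. By (13),

$$S(\rho^A)\le H(u)+\ell\,\mathbb Es(\xi^A)+C.$$

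In the same way, $S(\rho^B)\le H(v)+n\,\mathbb Es(\xi^B)+C$. Adding these, using concavity and subtracting (20), we find $I_{A:B}\le H_\ell(\xi)+C$.

*Step 4: lower bound.* Local measurements cannot increase mutual information, and $\ell\,\mathbb E|u-v|^2\le C$. By (14),

$$I_{A:B}\ge I(u:v)=H(u)-H(u|v)\ge H_\ell(\xi)-C.\qquad∎$$

*Proof of Theorem 2.* Steps 3 and 4 give $I(u:v)\ge I_{A:B}-C$. The state $\mathbb E[\rho_y^A\otimes\rho_y^B]$ is separable. By joint convexity, the relative entropy of $\rho$ with respect to it is at most $\bar I\le C$. ∎

*Proof of Theorem 1.* Let $\delta_L=\ln\big(\int e^{-LF/2}\big/\int e^{-LF}\big)$. Apply Lemma 2(i) with $G=F/2$ and subtract the second part of (16). The result is

$$L\,\mathbb EF(\xi)\le2\delta_L+C.\tag{21}$$

By (5), $\delta_L$ is bounded, so $H_L(\xi)=\ln N_L+O(1)$. For $\ell\asymp L$ we have $H_\ell(\xi)=H_L(\xi)+O(1)$. Equations (16) and (5) now give (6). ∎

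### 4.2. Micro-canonical ensemble

Here $s$ is the unregularised entropy. Appendix B provides a radius $r_0\ge\sqrt p$ such that, for large $n=|\Lambda|$ and uniformly for $x$ in compact subsets of $K$,

$$\#\{\text{configurations on }\Lambda:\ |X^\Lambda-nx|\le r_0\}\asymp n^{-p/2}e^{ns(x)}.\tag{22}$$

Put $F'=s_*-s$ on $\Sigma$ and $N'_L=L^{(p-1)/2}\int_\Sigma e^{-LF'}$, with the integral taken near the maximisers.

#### 4.2.1. Number of states and separation entropy

Integrate (22) over the shells $|\epsilon(x)-\varepsilon|\le\Delta/2L$ and $|\epsilon(x)-\varepsilon|\le2\Delta/L$ near the maximisers. Each configuration is counted on a ball of volume $\asymp L^{-p}$, and $s$ varies by $O(1/L)$ across a shell. For $\Delta$ large compared with $r_0$, the two integrals give a lower and an upper bound. They show that the allowed configurations with $\bar X$ near a maximiser number $\asymp L^{-1/2}N_L'e^{Ls_*}$.

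The other configurations are negligible. By (P1) and the Chernoff bound, the number with $(\bar X^A,\bar X^B)$ in a closed set is at most

$$\exp\big(L\max[\alpha s(x^A)+(1-\alpha)s(x^B)]+o(L)\big),$$

where the maximum is over that set. On the energy surface the bracket reaches $s_*$ only if $x^A=x^B$ is a maximiser, by strict concavity. So, for any fixed $\eta>0$, both $\bar X^A$ and $\bar X^B$ lie within $\eta$ of a common maximiser, except with exponentially small probability.

We discard the exceptions, which changes all entropies by $o(1)$. The number $\Omega_L$ of allowed configurations satisfies

$$\ln\Omega_L=Ls_*+\ln N_L'-\tfrac12\ln L+O(1).\tag{23}$$

Since $S_{A:B}=\ln\Omega_L-\ln\Omega_\ell-\ln\Omega_{L-\ell}$, this proves (8).

#### 4.2.2. Mutual information

Let $j^A,j^B\in\mathbb Z^p$ be the integer parts of $X^A,X^B$. Put

$$x^A=j^A/\ell,\qquad x^B=j^B/(L-\ell),\qquad x=(j^A+j^B)/L.$$

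The projection $x^\Sigma$ of $x$ onto $\Sigma$ is within $O(1/L)$ of $x$. Define

$$T=LF'(x^\Sigma)+cL|x^A-x^B|^2.$$

By (22), (23) and strong concavity, a pair $(j^A,j^B)$ has probability at most $CL^{1/2-p}e^{-T}/N_L'$.

We now sum $e^{-T/2}$ over the allowed pairs. At fixed $j^A+j^B$ the Gaussian sum is $O(L^{p/2})$. The remaining sum runs over a shell of bounded thickness. By (5), it is at most

$$CL^{p-1}\int_\Sigma e^{-LF'/2}\le CL^{(p-1)/2}N_L'.$$

Hence $\mathbb Ee^{T/2}\le C$, and so $\mathbb ET\le C$. Three estimates follow.

First, apply Lemma 2(i) to $x$. Take $G=F'(x^\Sigma)+|x-x^\Sigma|^2$ near the maximisers, extended to a $C^2$ function that is positive elsewhere. This gives $H_L(x)\le\ln N_L'+C$. By (14),

$$H(j^A),\ H(j^B)\le\tfrac p2\ln L+\ln N_L'+C.\tag{24}$$

Second, given $j^A$, some partial derivative of $\epsilon$ stays away from zero on the relevant ball around $x^A$, provided $\eta$ is small. The energy constraint then fixes the corresponding coordinate of $j^B$ up to boundedly many values, once the others are known. Applying (14) conditionally to those others, and then Jensen's inequality, gives

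$$H(j^B|j^A),\ H(j^A|j^B)\le\tfrac{p-1}2\ln L+C.\tag{25}$$

Third, (22) and concavity give

$$H(A|j^A)+H(B|j^B)\le Ls_*-p\ln L+C.\tag{26}$$

Equations (23), (24) and (26) yield the upper bound

$$I_{A:B}\le2\ln N_L'+Ls_*-\ln\Omega_L+C\le\ln N_L'+\tfrac12\ln L+C.$$

For the lower bound, write $I_{A:B}=\ln\Omega_L-H(A|B)-H(B|A)+o(1)$. Use $H(B|A)\le H(j^B|j^A)+H(B|j^B)$ and the same bound with $A$ and $B$ exchanged. Then (23), (25) and (26) give

$$I_{A:B}\ge\ln\Omega_L-Ls_*+\ln L-C\ge\ln N_L'+\tfrac12\ln L-C.$$

Together with (5), this proves (7) and Theorem 3. ∎

### 4.3. Blocks of arbitrary size

*Proof of Theorem 4.* Add the rest of $\mathcal Q$ as one more piece, with $z=x$. There $F\ge c$, so condition 2 still holds with a smaller constant. Changing variables gives $\int e^{-LF/2}\le C\prod_aw_a$. By condition 1, $\delta_L$ is bounded, and (21) gives $L\,\mathbb EF(\xi)\le C$.

Let $\zeta=z(\xi)$, so that $\mathbb E\zeta_a^2\le Cw_a^2$. There are boundedly many pieces and the coordinates are bi-Lipschitz. Hence $H_n(\zeta)=H_n(\xi)+O(1)$ for every $n$. Taking $z'=0$ in (14) gives

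$$H_\ell(\zeta)\le\tfrac12\sum_a\ln(1+\ell w_a^2)+C.$$

For the reverse inequality, use (14) at resolution $L^{-1/2}$. Take $z_a'=0$ if $\ell w_a^2\le1$, and $z'_a=([\zeta]_\ell)_a$ otherwise. This gives

$$H_L(\zeta)-H_\ell(\zeta)\le\tfrac12\sum_a\ln\big(L\min\{w_a^2,1/\ell\}\big)+C.$$

Also, by (16) and condition 1,

$$H_L(\zeta)\ge\ln N_L-C\ge\tfrac12\sum_a\ln(Lw_a^2)-C.$$

Subtracting gives the matching lower bound on $H_\ell(\zeta)$, and (16) gives (9). ∎

*The LMG model.* Take $O_1=\sigma^x$ and $O_2=\sigma^z$. Then $s(x)=\ln2-\phi(|x|^2)$, where

$$\phi(w)=\sum_{j\ge1}\frac{w^j}{2j(2j-1)},\qquad2\phi'(w)=\frac{\operatorname{artanh}\sqrt w}{\sqrt w}.$$

In terms of $q=x_1^2\ge0$,

$$f=\phi(q+x_2^2)-\beta q/4-\beta hx_2/2-\ln2.$$

Since $\phi',\phi''>0$, this function of $(q,x_2)$ has a positive definite Hessian. It therefore has a unique minimiser $(q_*,x_*)$. Let $\nu=\partial_qf(q_*,x_*)$, and note that $\beta_c=4\phi'(h^2)$.

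- For $\beta\ge\beta_c$, we have $x_*=h$ and $4\phi'(q_*+h^2)=\beta$. Thus $\nu=0$ and $q_*\asymp\beta-\beta_c$.
- For $\beta\le\beta_c$, we have $q_*=0$ and $x_*=\tanh(\beta h/2)$. Thus $\nu=\frac\beta4(h/x_*-1)\asymp\beta_c-\beta$, with $\nu=(2-\beta)/4$ when $h=0$.

On each of the half-planes $x_1\ge0$ and $x_1<0$, use the coordinates $z_1=|x_1|-\sqrt{q_*}$ and $z_2=x_2-x_*$. Near the minima, uniformly for $\beta$ in compact sets,

$$F\asymp(q-q_*)^2+\nu q+z_2^2\asymp z_1^4+|\beta-\beta_c|z_1^2+z_2^2.$$

Both conditions of Theorem 4 hold with $w_1^{-2}=L|\beta-\beta_c|+\sqrt L$ and $w_2^{-2}=L$. This proves (10).

### 4.4. Higher-order critical points

*Proof of the Corollary.* Consider a minimum where the Hessian has a kernel of dimension $j$. The splitting lemma gives analytic coordinates in which $F=|y|^2+g(z)$, with $z\in\mathbb R^j$ and $g$ vanishing to third order or higher. Since $g\ge0$, in fact $g=O(|z|^4)$.

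A neighbourhood of this point contributes $\asymp L^{j/2}\int e^{-Lg}$ to $N_L$. This lies between $cL^{j/4}$ and $CL^{j/2}$. Covering the minima by finitely many such neighbourhoods gives $k/4\le\kappa\le k/2$.

If $\kappa<\frac12$, then $k\le1$, and no $g$ with $j=1$ vanishes identically. Each such $g$ is $\asymp z^{2r}$ for some $r$, and contributes $\asymp L^{1/2-1/(2r)}$. Every $r$ is realised by Ising spins with $\beta\epsilon=-\sum_{j<r}x^{2j}/[2j(2j-1)]$. ∎

At a critical point of order $r$, the canonical coefficient is therefore $\frac12-\frac1{2r}$. The micro-canonical coefficients of $I_{A:B}$ and $S_{A:B}$ are $1-\frac1{2r}$ and $\frac1{2r}$. The general formulas displayed in [5, section 4.5] have $\frac1{2r}$, $\frac12+\frac1{2r}$ and $\frac1r$ respectively, and should be replaced by these. The tricritical value $\frac13$ quoted in the text of [5] agrees with ours.

*Heisenberg ferromagnet.* For $\mathcal H=-\mathbf J^2/L$ we have $p=3$ and $f=\phi(|x|^2)-\beta|x|^2/4-\ln2$. At $\beta=2$, $F\asymp|x|^4$, so $\lambda=\kappa=\frac34$. For $\beta>2$ the minima form a sphere with a non-degenerate radial direction, so $\lambda=\frac12$ and $\kappa=1$.

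*A double logarithm.* Place two Ising spins on each site, with magnetisations $x_1$ and $x_2$, and take

$$\beta\epsilon=x_1^2x_2^2-\sum_{a=1}^2\left(\frac{x_a^2}2+\frac{x_a^4}{12}\right).$$

Then $F\asymp x_1^2x_2^2+x_1^6+x_2^6$. For small $t$, the set $\{F\le t\}$ has area $\asymp t^{1/2}\ln(1/t)$. Hence $\lambda=\frac12$ and $m=2$, which gives $I_{A:B}=\frac12\ln L+\ln\ln L+O(1)$.

## 5. Conclusions

For mean-field chains at positive temperature, the divergent part of the mutual information equals the finite-size correction to $\ln Z$. It depends only on the singularity of the Landau function at its minima. Non-commutativity and finite-range interactions enter only through that function, and the entanglement remains bounded.

Several questions remain. We have not determined the bounded term, which contains the non-universal scaling function of [5]. Nor have we treated the canonical separation entropy, whose power-law terms require finer estimates. Theorem 3 is restricted to classical spins, because a quantum version would need control of the density of states in energy windows of bounded width.

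## Appendix A. Positivity of the Hessian

Fix $e\ne0$. Let $\omega=\omega_{n,\theta}$ and $V=e\cdot X^\Lambda-\omega(e\cdot X^\Lambda)$. Write $\|T\|_\omega^2=\operatorname{tr}(\omega^{1/2}T^\dagger\omega^{1/2}T)$. The logarithmic mean exceeds the geometric mean, so

$$\partial_e^2\ln\Xi_n=\int_0^1\operatorname{tr}(\omega^tV\omega^{1-t}V)\,dt\ge\|V\|_\omega^2.$$

Choose a local operator $D$ with $E=[e\cdot X,D]\ne0$. Let $D_j,E_j$ be their translates in the bulk of $\Lambda$. There are at least $n/2$ of them for large $n$. Define $T=\sum_jT_j$, where

$$T_j=\omega^{-1/2}\big(D_j\,\omega\,E_j^\dagger-\omega\,E_j^\dagger D_j\big)\omega^{-1/2}.$$

Cyclicity of the trace gives $\omega(T_j)=0$ and

$$\operatorname{tr}(V\omega^{1/2}T\omega^{1/2})=\sum_j\omega(E_j^\dagger[V,D_j])=\sum_j\omega(E_j^\dagger E_j).$$

By (P2), $u\omega u^\dagger\le C\omega$ for every unitary $u$ on the support of $E_j$. Averaging over $u$ gives $\omega(E_j^\dagger E_j)\ge c$.

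By (P2) again, each $T_j$ is bounded and exponentially localised near $j$. Then (P3) gives

$$\|T\|_\omega^2\le\tfrac12\,\omega(T^\dagger T+TT^\dagger)\le Cn.$$

Cauchy–Schwarz now yields $\|V\|^2_\omega\ge(cn)^2/(Cn)$, uniformly for $\theta$ in compact sets. Thus $n^{-1}\ln\Xi_n$ is strongly convex along $e$, uniformly in large $n$. Its limit $\psi$ inherits this property, which proves (P4).

## Appendix B. Counting classical configurations

The transfer matrix on words of length $R$ is primitive. By the Perron–Frobenius theorem and analytic perturbation theory, there is $t_0>0$ such that

$$\Xi_n(\theta+it)=e^{n\psi(\theta+it)}[a(\theta+it)+o(1)]\qquad(|t|\le t_0).$$

Here $a$ is continuous, $a(\theta)>0$, and the error is uniform for $\theta$ in compact sets. By (P4), we may choose $t_0$ so that $\operatorname{Re}\psi(\theta+it)\le\psi(\theta)-c|t|^2$.

Let $x=\nabla\psi(\theta)$, and let $g$ be a Schwartz function with Fourier support in $|t|\le t_0$. Fourier inversion and the rescaling $t\to t/\sqrt n$ give

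$$\sum_{\rm configurations}e^{\theta\cdot(X^\Lambda-nx)}g(X^\Lambda-nx)=n^{-p/2}e^{ns(x)}\Big[a_1(\theta)\int g+o(1)\Big],$$

with $a_1$ continuous and positive.

Choose such a function $g_0$ with $0\le g_0\le1$ and $g_0(0)=1$. The function $(1-|y|^2/r_0^2)\,g_0(y)$ lies below the indicator of the ball $|y|\le r_0$, and has positive integral when $r_0$ is large. The function $2g_0(y/r_1)$ lies above that indicator when $r_1$ is large. Both have admissible Fourier support, and $e^{\theta\cdot y}\asymp1$ on the ball. This proves (22).

## References

1. J. Eisert, M. Cramer and M. B. Plenio, Rev. Mod. Phys. **82**, 277 (2010).
2. M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).
3. F. C. Alcaraz and V. Rittenberg, J. Stat. Mech. P03024 (2010).
4. J. Wilms, J. Vidal, F. Verstraete and S. Dusuel, *Finite-temperature mutual information in a simple phase transition*, arXiv:1111.5225.
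5. O. Cohen, V. Rittenberg and T. Sadhu, *Shared information in classical mean-field models*, arXiv:1409.5520.
6. W. Bialek, I. Nemenman and N. Tishby, Neural Comput. **13**, 2409 (2001).
7. V. Ngampruetikorn, I. Nemenman and D. J. Schwab, *Extrinsic vs intrinsic criticality in systems with many components*, arXiv:2309.13898.
8. G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989).
9. F. Hiai, M. Mosonyi, H. Ohno and D. Petz, *Free energy density for mean field perturbation of states of a one-dimensional spin chain*, arXiv:0706.4148.
10. W. De Roeck, C. Maes, K. Netočný and L. Rey-Bellet, *A note on the non-commutative Laplace–Varadhan integral lemma*, arXiv:0808.0293.
11. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, vol. II (Birkhäuser, 1988).
12. S. Watanabe, *Algebraic Geometry and Statistical Learning Theory* (Cambridge University Press, 2009).
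13. H. Araki, Commun. Math. Phys. **14**, 120 (1969).
14. Y. Kimura and T. Kuwahara, *Clustering theorem in 1D long-range interacting systems at arbitrary temperatures*, arXiv:2403.11431.
15. *Optimal learning of quantum spin chains at any temperature*, arXiv:2612.29316; *Volume-independent strong convexity of quantum log-partition functions*, arXiv:2612.44463.
16. A. Bakshi, S. Choi and S. Pilatowsky-Cameo, *Entanglement in quantum spin chains is strictly finite at any temperature*, arXiv:2602.13386.
17. T.-C. Lu and T. Grover, *Structure of quantum entanglement at a finite temperature critical point*, arXiv:1907.01569.
18. N. Gantert, M. Löwe and K. Schnappinger, *When does propagation of chaos in the critical Curie–Weiss model stop?*, arXiv:2609.02464.
19. E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).
20. L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
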